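\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Cov{\mathrm{Cov}}
\def\KL{\mathrm{KL}}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}

\title[Long-time behavior of diffusions on sparse networks]{Generic long-time behavior of ferromagnetic diffusions on sparse regular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generic long-time behavior of diffusions with bounded ferromagnetic nearest-neighbor interactions on the $d$-regular tree. This system is the local weak limit of the corresponding systems on large random regular graphs. The confining potential may have any number of wells, and the degree $d\ge3$ and the interaction strength are arbitrary. The initial states are i.i.d., shifted by a common constant $a$. For all but finitely many $a$, we prove that the law of the system converges to an extremal Gibbs measure which is a homogeneous, linearly stable Markov chain. In particular, the dynamics avoids the glassy Gibbs measures of the tree. When the stability is strict, as it is for generic external fields, the empirical measure on a random regular graph with $n$ vertices follows its local limit uniformly up to time $e^{cn}$. For deep symmetric double wells, an arbitrarily small initial bias selects the phase.
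\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem description}
Fix $d\ge3$. On a $d$-regular graph $G$, consider the particle system
\begin{equation}\label{sde}
dX_v(t)=\Big(-U'(X_v(t))+\sum_{u\sim v}\partial_1W(X_v(t),X_u(t))\Big)dt+\sqrt2\,dB_v(t),\qquad X_v(0)=\xi_v+a .
\end{equation}
Here the $B_v$ are independent Brownian motions, the $\xi_v$ are i.i.d., and $a\in\R$. The interaction is ferromagnetic, meaning that $\partial_1\partial_2W>0$. When $G$ has $n$ vertices, the empirical measure is
\[
L^n_t=\frac1n\sum_{v\in G}\delta_{X_v(t)} .
\]
Suppose $G$ is a uniformly random $d$-regular graph. Lacker, Ramanan and Wu \cite{LRW1}, and independently Oliveira, Reis and Stolerman \cite{ORS}, showed that on bounded time intervals such systems converge locally, as $n\to\infty$, to the system on the $d$-regular tree $\T$. The neighborhood of the root of $\T$ obeys an autonomous, path-dependent \emph{local equation} \cite{LRW2}, which plays the role of the McKean--Vlasov equation.

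We address two questions about this limit. How does it behave as $t\to\infty$? And for how long does it describe the finite system? The comparison behind local convergence reaches only times of order $\log n$, after which a particle can feel the cycles of the graph.

Lacker and Zhang \cite{LZ} characterized the stationary laws on $\T$ that are homogeneous Markov fields, and left aside their relation to the long-time dynamics. Hu and Ramanan \cite{HR1} proved an H-theorem for a Markovian modification of the local equation. They expect the original equation to have the same long-time behavior, and proved this for Gaussian systems on the line \cite{HR2}.

For $d\ge3$ the obstacle is the abundance of Gibbs measures. Entropy dissipation shows that limit points are Gibbs, as in the work of Holley \cite{Hol} and Shriver \cite{Shr}. At low temperature, however, a tree carries a continuum of extremal Gibbs measures with frozen interfaces, and these have many automorphism-invariant mixtures. The law at time $t$ is in general not a Markov field. Entropy dissipation therefore does not prevent the system from freezing into one of these glassy mixtures, or from drifting among them forever.

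\subsection{Discussion of results}

\subsubsection{Selection of a pure phase}
Theorem \ref{th:main} shows that, except for finitely many values of $a$, the law of the system on $\T$ converges to a homogeneous Markov Gibbs measure. The limit is extremal and linearly stable. No uniqueness, convexity or nondegeneracy is assumed. This is an analogue, for an infinite stochastic system, of Hirsch's generic convergence theorem for monotone flows \cite{Hir}.

\subsubsection{Convergence over exponentially long times}
Theorem \ref{th:long} shows that if the selected phase is strictly stable, then $L^n_t$ stays close to its local limit for all $t\le e^{cn}$. The phase need not be the one preferred by the invariant measure of the finite graph. Thus the local limit identifies the metastable state reached by the network.

\subsubsection{Method}
The proof of Theorem \ref{th:main} has three stages.

First, we follow the \emph{logarithm} of the response to $a$. If every limit point were unstable, the response would grow exponentially. By monotonicity this can happen only for a null set of $a$.

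Second, we convert dynamic stability into operator bounds for the covariances of the extremal components of a limit point. These components may contain rare regions of very large susceptibility, so no spectral gap is available. The bounds act as a Hardy inequality instead.

Third, we show that a stable limit point is extremal. Otherwise, resampling part of the noise would produce three distinct but nearby extremal states. Their difference would have to be sustained either by a diffuse part or by a sparse set where it is large. Random signs exclude the first possibility. The second is excluded because small subgraphs of a random regular graph are nearly forests.

\subsection{Outlook}
The closest earlier results concern spin-flip dynamics. Caputo and Martinelli \cite{CM} proved that Ising Glauber dynamics on a tree converges to the plus phase when the initial bias is large, or when the degree and the inverse temperature are large in terms of the bias. They conjectured that any bias suffices. For random regular graphs, \cite{GSS,LS,PS} prove rapid relaxation within a phase, under lower bounds on the degree and on the bias. Those results are quantitative and allow worst-case initial configurations, but at a fixed degree they do not reach small biases. We treat diffusions, at every degree and temperature and with any number of phases. We obtain no rate, and we do not treat spin-flip dynamics, unbounded interactions or irregular trees. See \cite{QYZ} for order-preserving methods in the mean-field case.

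Several tools are borrowed. We use the Helffer--Sj\"ostrand quadratic form \cite{HS}, a diffusive version of the Peres--Winkler censoring inequality \cite{PW}, and the Hessian of the Bethe free energy \cite{WF}. Partial resampling comes from Gamarnik and Sudan \cite{GS}. Lemma \ref{le:temp} is a conditional version of the spectral bound for factors of i.i.d.\ \cite{BSV}, and we decompose paths as in Haagerup's inequality \cite{Haa}. Section \ref{se:long} uses the percolative entropy of Austin and Podder \cite{AP}.

Section \ref{se:prelim} sets up the notation, and Section \ref{se:results} states the results. Sections \ref{se:response}--\ref{se:pure} prove Theorem \ref{th:main}, and Section \ref{se:long} proves Theorem \ref{th:long}. Appendix \ref{ap} studies the homogeneous phases.

\section{Preliminaries and notation}\label{se:prelim}

\subsection{The tree}
Let $o$ be a fixed vertex of $\T$. We write $|u-v|$ for the graph distance, $[u,v]$ for the geodesic, and $B_R(v)$ for the ball of radius $R$. The \emph{inputs} of a directed edge $v\to w$ are the edges $u\to v$ with $u\neq w$. Inputs are \emph{one step behind} the edge, their inputs are two steps behind it, and so on.

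Invariance and equivariance refer to $\mathrm{Aut}(\T)$. A \emph{factor of i.i.d.}\ is an equivariant measurable function of i.i.d.\ vertex labels. We often use the mass transport principle \cite{AL}: if $F\ge0$ is an invariant random function on $\T^2$, then $\E\sum_vF(o,v)=\E\sum_vF(v,o)$.

The constants $C,c>0$ and $\theta\in(0,1)$ depend only on the model, and subscripts indicate further dependence. We write $A\asymp B$ if $cB\le A\le CB$. Relative entropy is denoted by $\KL$.

\subsection{The dynamics}
Let $I=[-1,1]$, and write $\sigma_v=\tanh x_v$.

\begin{assumptionA}\
\begin{enumerate}
\item[(A.1)] $U$ is smooth, its derivatives of order at least two are bounded, and $\liminf_{|x|\to\infty}U''(x)>0$.
\item[(A.2)] $W(x,y)=J(\tanh x,\tanh y)$, where $J\in C^\infty(I^2)$ is symmetric and $\partial_1\partial_2J>0$.
\item[(A.3)] The $\xi_v$ are i.i.d., bounded, and independent of the Brownian motions.
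\end{enumerate}
\end{assumptionA}

This assumption is in force throughout. Condition (A.2) makes the interaction saturate at infinity. Every smooth symmetric $W$ with $\partial_1\partial_2W>0$, such as $-\beta(x-y)^2$, agrees on any given bounded square with an interaction of this form.

Let $\mathcal H=\sum_vU(x_v)-\sum_{\{u,v\}}W(x_u,x_v)$ be the formal Hamiltonian, the second sum being over edges. Put $H_{uv}=\partial_u\partial_v\mathcal H$, and let $P_t$ be the semigroup generated by $\mathcal A=\sum_v(\partial_v^2-\partial_v\mathcal H\,\partial_v)$. Let $\lambda$ be the probability measure proportional to $e^{-U}dx$, and also its image under $\tanh$. Let $\mu^a_t$ be the law of $X(t)$ on $\T$.

We use the following standard facts. The system has a unique strong solution, so $X(t)$ is a factor of the i.i.d.\ labels $\omega_v=(\xi_v,B_v)$. Second moments are bounded uniformly in time, in the graph, and locally uniformly in $a$. The Jacobian of the flow solves a linear equation with matrix $-H$, whose off-diagonal entries are nonnegative. It is therefore nonnegative, and $P_t$ preserves increasing functions. By Gronwall's inequality, the flow and its derivatives at a vertex are approximated superexponentially well by those of the system on a large ball.

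Finally, suppose that $d$-regular graphs $G_n$ converge to $\T$ in probability in the local weak sense. Then so do the graphs marked with the trajectories of \eqref{sde} \cite[Theorem 3.7]{LRW1}. That is, spatial averages of bounded continuous local functions of the trajectories converge in probability to their means on $\T$.

\subsection{Gibbs measures and boundary laws}
A \emph{message} is a function $t\mapsto\int e^{J(s,t)}\nu(ds)$ on $I$, with $\nu$ a probability measure, considered up to a positive factor. When normalized at $0$, messages form a compact subset of each $C^k(I)$. A \emph{boundary law} is a family $m$ of messages satisfying
\begin{equation}\label{bp}
m_{v\to w}(t)\ \propto\ \int e^{J(s,t)}\prod_{u\sim v,\,u\ne w}m_{u\to v}(s)\,\lambda(ds).
\end{equation}
It defines a Gibbs measure $\mu_m$ for $\mathcal H$, which is a tree-indexed Markov chain \cite[Chapter 12]{Geo}. On a finite subtree $\Lambda$, its density with respect to $\lambda^\Lambda$ is proportional to
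\[
\prod_{\{u,v\}\subset\Lambda}e^{J(\sigma_u,\sigma_v)}\prod_{u\notin\Lambda,\,v\in\Lambda,\,u\sim v}m_{u\to v}(\sigma_v).
\]
These measures satisfy the FKG inequality, and continue to do so after conditioning on finitely many spins.

Let $\mu$ be any Gibbs measure. Given the spins outside $B_R(v)$, its conditional law has the same form, with messages
\begin{equation}\label{finmess}
m^R_{u\to v}(t)\ \propto\ \mu\big[e^{J(\sigma_u,t)-J(\sigma_u,\sigma_v)}\,\big|\,x_{B_R(v)^c}\big].
\end{equation}
These are continuous local functions of $x$. By backward martingale convergence, they converge a.s.\ to a boundary law $m$. This boundary law is an equivariant function of $x$, and $\mu_m$ is the conditional law given the tail $\sigma$-field. We call $m$ \emph{the boundary law of $\mu$}. It is deterministic exactly when $\mu$ is extremal.

For a boundary law $m$, define
\[
K_{u\to v}f(t)=\mu_m[f(\sigma_u)\,|\,\sigma_v=t],\qquad \kappa(u,v)=\Cov_{\mu_m}(\sigma_u,\sigma_v).
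\]
For two boundary laws, put $\Delta_e(m,m')=\operatorname{osc}\log(m_e/m'_e)\le C$.

\begin{lemma}\label{le:kernel}
The following bounds hold uniformly over boundary laws, and also in finite volume.
\begin{enumerate}
\item[(a)] If $z\in[u,v]$, then $\kappa(u,v)\asymp\kappa(u,z)\kappa(z,v)$. Moreover, $c^{1+|u-v|}\le\kappa(u,v)\le C\theta^{|u-v|}$.
\item[(b)] Let $u\ne v$. Then $(K_{u\to v}\id)'\asymp\kappa(u,v)$. If $f(\sigma_u)$ is centered, then $\|K_{u\to v}f\|_{C^1}\le C\kappa(u,v)\|f\|_{L^2(\lambda)}$. On centered functions, $K_{u\to v}$ has norm at most $\theta$ in $L^2(\mu_m)$.
\item[(c)] $\Delta_e(m,m')\le\theta\sum_{e'}\Delta_{e'}(m,m')$, where the sum is over the inputs of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
All edge marginals have densities $\asymp1$ with respect to $\lambda^2$. For $u\sim v$, the operator $K_{u\to v}$ therefore contracts both oscillations and centered $L^2$ norms by a factor $\theta$. The contraction of oscillations, applied along the interpolation $m^{1-s}(m')^s$ of the inputs in \eqref{bp}, gives (c).

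For $u\sim v$ we also have
\[
(K_{u\to v}f)'(t)=\Cov\big(f(\sigma_u),\partial_2J(\sigma_u,t)\,\big|\,\sigma_v=t\big).
\]
This is $O(\|f\|_{L^2(\lambda)})$. Write the covariance as half the mean product of the differences of two independent copies. For increasing $f$, this shows that it is $\asymp\Cov_\lambda(f,\id)$, uniformly in $t$.

Consequently $(K_{u\to v}\id)'$ is constant up to a bounded factor, for any $u\ne v$. Taking the covariance with $\sigma_v$ identifies the constant as $\kappa(u,v)$. Part (a) follows from $\kappa(u,v)=\Cov(K_{u\to z}\id,K_{v\to z}\id)$ and the contraction above. The $C^1$ bound follows from the one-step bound, because preservation of monotonicity gives $|(Kh)'|\le\|h'\|_\infty(K\id)'$.
\end{proof}

\section{Main results}\label{se:results}

\subsection{Stable phases}

\begin{definition}
A \emph{phase} is a measure $\mu_m$ for which all the messages $m_e$ are equal. The transition operator $K$ along an edge is then self-adjoint. Let $r$ be its norm on centered functions. The phase is \emph{stable} if $(d-1)r\le1$, and \emph{strictly stable} if $(d-1)r<1$.
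\end{definition}

For a phase, \eqref{bp} is the fixed point problem considered in \cite{LZ}. Lemma \ref{le:kernel} gives $\kappa(u,v)\asymp r^{|u-v|}$, so strict stability means finite susceptibility. The next result is proved in Appendix \ref{ap}.

\begin{proposition}\label{pr:phases}
There are finitely many stable phases, and each is isolated among all phases. If $U$ is replaced by $U-b\tanh$, then all stable phases are strictly stable for $b$ outside a discrete subset of $\R$.
\end{proposition}

\subsection{Convergence on the tree}

\begin{theorem}\label{th:main}
Under Assumption A, there is a finite set $\mathcal S\subset\R$ with the following property. For every $a\notin\mathcal S$, the law $\mu^a_t$ converges weakly, as $t\to\infty$, to a stable phase $\mu^a_\infty$, which is an extremal Gibbs measure. The map $a\mapsto\mu^a_\infty$ is stochastically nondecreasing, and it is constant on each component of $\R\setminus\mathcal S$.
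\end{theorem}

In particular, the time marginals of the root neighborhood, which the local equation of \cite{LRW2} describes, converge to a solution of the stationary problem.

\subsection{Convergence of the empirical measure over long times}
Let $\mathsf w$ be the $1$-Wasserstein distance between the images of two measures under $\tanh$. It metrizes weak convergence on $\R$.

\begin{theorem}\label{th:long}
Let $G_n$ be a uniformly random $d$-regular graph on $n$ vertices. Suppose that $a\notin\mathcal S$ and that $\mu^a_\infty$ is strictly stable. Then for every $\eps>0$ there is $c_\eps>0$ such that
\[
\lim_{n\to\infty}\PP\Big(\sup_{0\le t\le e^{c_\eps n}}\mathsf w\big(L^n_t,\mathrm{Law}(X_o(t))\big)>\eps\Big)=0,
\]
where $X_o$ is the root particle of the system on $\T$.
\end{theorem}

\subsection{Double wells}

\begin{corollary}\label{co:well}
Let $J(s,t)=\beta st$ and $U=\Lambda U_0$. Suppose $U_0$ is even, satisfies (A.1), and has exactly two global minimizers $\pm x_0$. Suppose also that $(d-1)\tanh(\beta\tanh^2x_0)>1$, that $\Lambda$ is large enough, and that $\xi_o$ is symmetric. Then there are exactly two stable phases $\mu^+$ and $\mu^-$, and both are strictly stable. Theorems \ref{th:main} and \ref{th:long} hold with $\mathcal S=\{0\}$, and $\mu^a_\infty=\mu^{\pm}$ for $\pm a>0$.
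\end{corollary}

\begin{remark}
By symmetry, the exceptional value $a=0$ cannot be removed in this example. The exponential time scale is also optimal. Indeed, the finite system has spectral gap at least $e^{-Cn}$, and its invariant measure is symmetric.
\end{remark}

\section{Limit points and the response to the initial condition}\label{se:response}

In Sections \ref{se:response}--\ref{se:pure} we fix deterministic $d$-regular graphs $G_n$ on $n$ vertices, along a subsequence of $n$, with three properties:
\begin{enumerate}
\item[(G1)] The girth tends to infinity.
\item[(G2)] The spectral gap is bounded below.
\item[(G3)] For each $\eps>0$ there is $\delta>0$ such that, for large $n$, the subgraph induced by any set $S$ with $|S|\le\delta n$ becomes a forest after deleting at most $\eps|S|$ edges.
\end{enumerate}
Such graphs exist. A random regular graph has girth above any fixed value with probability bounded below. With high probability it is an expander in which every set $S$ of at most $\delta(\eps)n$ vertices spans at most $(1+\eps)|S|$ edges \cite[Section 4.6]{HLW}.

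Let $\pi_n\propto e^{-\mathcal H}dx$ be the invariant measure on $G_n$, and let $\varrho_t$ be the density of $X(t)$ with respect to $\pi_n$. Put $\mathcal I_n(t)=n^{-1}\E|\nabla\log\varrho_t(X(t))|^2$. Let $\Omega_a$ be the set of limit points of $\mu^a_t$ as $t\to\infty$. By tightness and continuity in $t$, it is nonempty, compact and connected.

\begin{lemma}\label{le:gibbs}
On any finite $d$-regular graph, $\int_1^\infty\mathcal I_n(t)\,dt\le C_a$. Every element of $\Omega_a$ is an invariant Gibbs measure.
\end{lemma}

\begin{proof}
Girsanov's theorem, comparing with $W=0$, gives $\KL(\varrho_1\pi_n|\pi_n)\le C_an$. This entropy decreases at rate $n\mathcal I_n$, which proves the first claim.

Let $h$ be smooth, local and compactly supported. Integration by parts and local convergence give
\[
|\mu^a_t[\partial_oh-h\,\partial_o\mathcal H]|^2\le\|h\|_\infty^2\liminf_n\mathcal I_n(t).
\]
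The left side is thus integrable in $t$. It is also Lipschitz in $t$, so it tends to zero. Hence limit points have the correct single-site conditional laws, and are Gibbs by \cite[Theorem 1.33]{Geo}.
\end{proof}

A \emph{test field} is an equivariant family $(f_v)$ of smooth local functions which are bounded with their derivatives and bounded below by a positive constant. For an invariant measure $\mu$, set
\[
Q_\mu(f)=\mu\Big[|\nabla f_o|^2+\sum_uH_{ou}f_of_u\Big].
\]
We write $Q_\mu\ge0$ if this is nonnegative for all test fields.

\begin{proposition}\label{pr:response}
For almost every $a$, some $\mu\in\Omega_a$ satisfies $Q_\mu\ge0$.
\end{proposition}

\begin{proof}
Let $\chi_a(t)=\partial_a\E X_o(t)\ge0$. Its integral in $a$ over a bounded interval is bounded uniformly in $t$. By Fatou's lemma, $\liminf_{t\to\infty}\chi_a(t)<\infty$ for almost every $a$. We assume that $Q_\mu\ge0$ fails throughout $\Omega_a$, and show that $\chi_a(t)\to\infty$. Constants may depend on $a$.

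\smallskip\noindent\textbf{Step 1.} We derive an inequality for the logarithm of the response. On $G_n$, let
\[
\psi_v(t,x)=\E[\partial_aX_v(t)\,|\,X(t)=x],\qquad \ell_v=\log\psi_v .
\]
These functions are smooth for $t>0$, and $|\ell_v|\le Ct$. Gaussian bounds on the transition density justify the integrations by parts below. It\^o's formula gives $\partial_t(\psi_v\varrho)=\mathcal A(\psi_v\varrho)-\varrho(H\psi)_v$, and hence
\[
\partial_t\ell_v=\mathcal A\ell_v+|\nabla\ell_v|^2+2\nabla\log\varrho\cdot\nabla\ell_v-(H\psi)_v/\psi_v .
\]
For a test field $f$, let $F_v=nf_v^2/\sum_uf_u^2$ and $\Theta_f(t)=n^{-1}\sum_v\E[F_v\ell_v]$. Integrating by parts,
\begin{equation}\label{logresp}
\Theta_f'=\frac1n\sum_v\E\Big[F_v|\nabla\ell_v|^2-\nabla F_v\cdot\nabla\ell_v-F_v\frac{(H\psi)_v}{\psi_v}-\ell_v\nabla F_v\cdot\nabla\log\varrho\Big].
\end{equation}
The first two terms sum to at least $-|\nabla\sqrt{F_v}|^2$. Since $H_{uv}\le0$ for $u\ne v$, the arithmetic-geometric mean inequality gives
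\[
\sum_vF_v(H\psi)_v/\psi_v\le\sum_{u,v}H_{uv}\sqrt{F_uF_v}.
\]
Let $\bar\ell=n^{-1}\sum_v\ell_v$ and $\mathcal V=n^{-1}\sum_v\E(\ell_v-\bar\ell)^2$. Because $\sum_vF_v=n$, we may replace $\ell_v$ by $\ell_v-\bar\ell$ in the last term of \eqref{logresp}. The matrix $(\partial_uF_v)$ has bounded operator norm. By local convergence we obtain
\begin{equation}\label{thetaf}
\Theta_f'\ge-\frac{Q_{\mu^a_t}(f)}{\mu^a_t[f_o^2]}-C_f\sqrt{\mathcal V\mathcal I_n}-o(1),\qquad|\Theta_f-\Theta_1|\le C_f\sqrt{\mathcal V},
\end{equation}
where $o(1)$ is bounded and tends to zero as $n\to\infty$, for each $t$.

For $f=1$, equation \eqref{logresp} gives $\Theta_1'\ge n^{-1}\sum_{u\sim v}\E[|H_{uv}|e^{\ell_u-\ell_v}]-C$. For neighbors, $|H_{uv}|\ge ce^{-2|x_u|-2|x_v|}$. The moment bound and (G2) then yield
\begin{equation}\label{theta1}
\Theta_1'\ge\frac cn\sum_{u\sim v}\E(\ell_u-\ell_v)^2-C\ge c\mathcal V-C .
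\end{equation}

\smallskip\noindent\textbf{Step 2.} We patch the test fields together. By compactness, there are $\gamma>0$ and finitely many test fields $f^j$ such that the open sets
\[
O_j=\{\mu:Q_\mu(f^j)<-\gamma\mu[(f^j_o)^2]\}
\]
cover $\Omega_a$. Choose a subordinate partition of unity near $\Omega_a$, made of smooth functions of finitely many integrals $\mu[h]$, with $h$ smooth, local and compactly supported. Let $\zeta_j(t)$ be its values at $\mu^a_t$. By Lemma \ref{le:gibbs}, $\partial_t\mu^a_t[h]=\mu^a_t[\mathcal Ah]\to0$. Hence $\zeta_j'(t)\to0$.

Put $\Theta=\sum_j\zeta_j\Theta_{f^j}+\eps\Theta_1$. Choose $\eps$ small and then $t_0$ large, independently of $n$. For $t\ge t_0$ we have $\sum_j\zeta_j'=0$, so \eqref{thetaf} and \eqref{theta1} give
\[
\Theta'\ge\gamma-C\eps+c\eps\mathcal V-C\sqrt{\mathcal V}\Big(\sqrt{\mathcal I_n}+\sum_j|\zeta_j'|\Big)-o(1)\ge\frac\gamma2-C_\eps\mathcal I_n-o(1).
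\]
On the other hand, Jensen's inequality gives $\Theta\le(1+\eps)\log(Cn^{-1}\sum_v\E\psi_v)$. Integrate from $t_0$, use Lemma \ref{le:gibbs}, and let $n\to\infty$. We find that $\chi_a(t)$ grows exponentially.
\end{proof}

\section{Covariance bounds for stable Gibbs measures}\label{se:cov}

In this section, $\mu$ is an invariant Gibbs measure with $Q_\mu\ge0$. Its boundary law $m$ and the associated kernel $\kappa$ are random.

\subsection{Summability}

\begin{proposition}\label{pr:sum}
For every $\eps>0$ there are finite edge lengths $\tau_e\ge0$, which are equivariant functions of $m$, such that $\PP(\tau_e>\eps)\le\eps$ and
\[
\sum_z\kappa(o,z)e^{-\tau(o,z)}<\infty\quad\text{a.s.}
\]
Here $\tau(o,z)$ is the total length of $[o,z]$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We bound the stationary response. Let $\phi_v(t,x)=\sum_z\E_x[\partial X_z(t)/\partial x_v]$. It solves $\partial_t\phi=\mathcal A\phi-H\phi$ with $\phi(0)=1$. It is approximated, together with its gradient, by test fields. Therefore $\partial_t\mu[\phi_o^2]=-2Q_\mu(\phi)\le0$, and so $\mu[\phi_o]\le1$. It follows that
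\begin{equation}\label{fdt}
\sum_z\mu[\sigma_o(\sigma_z-P_t\sigma_z)]=\int_0^t\sum_z\mu[\tanh'(x_o)\,\partial_oP_s\sigma_z]\,ds\le t,
\end{equation}
and every summand is nonnegative.

\smallskip\noindent\textbf{Step 2.} We censor the dynamics. Let $\tilde P_{s,t}$ be the evolution in which only the coordinates in a finite set $\Lambda(s)$ move at time $s$. For increasing $f$ and $h$,
\[
\partial_s\mu[P_sh\cdot\tilde P_{s,t}f]=-\sum_{v\notin\Lambda(s)}\mu[\partial_vP_sh\cdot\partial_v\tilde P_{s,t}f]\le0 .
\]
So each summand in \eqref{fdt} can only decrease if $P_t$ is replaced by $\tilde P_{0,t}$. The schedule may depend on $z$.

Fix integers $R>k\ge2$. For $|z-o|=jk$, let $o=v_0,v_1,\dots,v_j=z$ be equally spaced along $[o,z]$. Put $\Lambda_0=\{o\}$. For $i\ge1$, let $\Lambda_i$ be the component of $B_R(v_{i-1})\setminus\{v_{i-1}\}$ that contains $v_i$. Run the blocks $\Lambda_0,\dots,\Lambda_j$ in this order, each for time $j^2$.

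Let $E_i$ denote conditional expectation given $x_{\Lambda_i^c}$. The block dynamics has spectral gap at least $c_R$, uniformly in the boundary condition. Each block semigroup is thus within $e^{-c_Rj^2}$ of $E_i$ on $L^2(\mu)$. Put $h_z=E_1\cdots E_j\sigma_z$. Since $o\notin\Lambda_i$ for $i\ge1$, we have $\mu[\sigma_oh_z]=\mu[\sigma_o\sigma_z]$. We conclude that
\begin{equation}\label{blocks}
\sum_{|z-o|=jk}\mu[\sigma_o(h_z-E_0h_z)]\le C_{k,R}\,j^3 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} We bound these summands from below. Let $\varphi(x)$ be $\Cov_\lambda(1_{(x,\infty)},\tanh)$ divided by the density of $\lambda$ at $x$. Then $\Cov_\lambda(h,\tanh)=\lambda[\varphi h']$, and $|\log\varphi(x)|\le C(1+x^2)$.

Write $v=v_{i-1}$, and let $v'$ be its neighbor in $\Lambda_i$. Let $\kappa^R(v,v_i;x)$ be the covariance of $\sigma_{v'}$ and $\sigma_{v_i}$ under $E_i$. We claim that, for increasing $h$,
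\begin{equation}\label{onestep}
\partial_vE_ih\ge c\tanh'(x_v)\,\kappa^R(v,v_i;x)\,E_i[\varphi(x_{v_i})\,\partial_{v_i}h].
\end{equation}
Indeed, $\partial_vE_ih$ is at least the covariance under $E_i$ of $h$ and $\partial_1W(x_v,x_{v'})$. By FKG, this is at least the covariance of their conditional expectations given $x_{v_i}$. By FKG again, the first of these has derivative at least $E_i[\partial_{v_i}h\,|\,x_{v_i}]$. By Lemma \ref{le:kernel}(b), the second has derivative at least $c\tanh'(x_v)\kappa^R$ with respect to $\sigma_{v_i}$. This proves \eqref{onestep}. In the same way, $\mu[\sigma_o(h-E_0h)]\ge c\mu[\varphi(x_o)\partial_oh]$.

Iterating \eqref{onestep} produces the expectation of a product along the chain of block updates. Given $m$, every state of this chain has law $\mu_m$. Jensen's inequality therefore gives
\[
\mu[\sigma_o(h_z-E_0h_z)]\ge c^j\,\E\prod_{i=1}^j\bar\kappa^R(v_{i-1},v_i),\qquad\text{where }\bar\kappa^R=\exp\mu_m[\log\kappa^R]\ge c^k .
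\]
As $R\to\infty$, $\kappa^R(v,v_i;x)$ converges a.s.\ to $\Cov_{\mu_m}(\sigma_{v'},\sigma_{v_i}\,|\,x_v)$. Conditioning on $x_v$ does not change $K_{v_i\to v'}$. By Lemma \ref{le:kernel}, the limit is therefore at least $2c_1\kappa(v,v_i)$, with $c_1>0$ independent of $k$.

Call $v$ \emph{bad} if $\bar\kappa^R(v,w)<c_1\kappa(v,w)$ for some $w$ at distance $k$ from $v$. The probability of this event tends to zero as $R\to\infty$. Set
\[
\tau_e=C_1/k+C_1k\,1\{e\text{ has a bad endpoint}\}.
\]
For a large constant $C_1$, Lemma \ref{le:kernel}(a) and \eqref{blocks} give $\E\sum_{|z-o|=jk}\kappa(o,z)e^{-\tau(o,z)}\le C_{k,R}j^3e^{-j}$. Intermediate distances cost a factor $C_k$. It remains to take $k$ large, and then $R$ large.
\end{proof}

\subsection{Operator bounds}
A \emph{pointer field} $p$ assigns to each vertex $v$ either a neighbor $p(v)$ or the symbol $\emptyset$. Root $\T$ at an arbitrary vertex. A vertex other than the root is \emph{marked} if its pointer is not its parent.

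For $j\ge1$, define a kernel $T_j$ as follows. Set $T_j(v,x)=\kappa(v,x)$ if $v$ is marked, $x$ is an ancestor of $v$, and $[x,v]\setminus\{x\}$ contains exactly $j$ marked vertices. Set $T_j(v,x)=0$ otherwise. Put $T=\mathrm{Id}+\sum_{j\ge1}T_j$.

\begin{proposition}\label{pr:hardy}
There is an invariant coupling of $m$ with a pointer field $p$ such that, a.s., for every root and every $j\ge1$,
\begin{equation}\label{carleson}
\|T_j\|_{\ell^2(\T)\to\ell^2(\T)}\le Ce^{-cj}.
\end{equation}
The coupling is a weak limit of couplings in which the pointer field is an equivariant function of $m$.
\end{proposition}

\begin{proof}
We prove \eqref{carleson} for the kernel $\kappa e^{-\tau}$ of Proposition \ref{pr:sum}, with constants independent of $\eps$. The bound then passes to a subsequential weak limit as $\eps\to0$. In this proof, $\kappa$ denotes the damped kernel. It is symmetric, and it retains the multiplicativity and the upper bound of Lemma \ref{le:kernel}(a).

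Let $\Psi_v=\sum_z\kappa(v,z)$. Let $p(v)$ be the neighbor whose branch contributes more than half of this sum, and let $p(v)=\emptyset$ if there is none. If $v$ is marked, then its subtree $V(v)$ contributes at least $\Psi_v/2$. Multiplicativity therefore gives
\begin{equation}\label{flux}
\sum_{v\in A}\kappa(x,v)\Psi_v\le C\Psi_x
\end{equation}
whenever $A$ consists of marked vertices whose subtrees are disjoint and do not contain $x$.

We first bound $T_1$. Summing a geometric series over common ancestors gives $T_1T_1^*(v,v')\le C\kappa(v,v')$. For fixed $v$, the vertices $v'\neq v$ with a nonzero entry have disjoint subtrees, none containing $v$. By \eqref{flux} and Schur's test with weight $\Psi$, we get $\|T_1\|\le C$.

Next, let $v=v_0$ be marked, and let $v_1,\dots,v_l$ be its successive marked ancestors. Let $a_i$ be the fraction of $\Psi_v$ contributed by $V(v_i)\setminus V(v_{i-1})$, for $0\le i\le l+1$. Here $V(v_{-1})=\emptyset$ and $V(v_{l+1})=\T$. Put $b_j=\kappa(v,v_j)\Psi_{v_j}/\Psi_v$.

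If $z\in V(v_i)$ and $i\le j$, then $\kappa(v,v_j)\kappa(v_j,z)\le C\theta^{j-i}\kappa(v,z)$. Since $v_j$ is marked, we obtain
\begin{equation}\label{ab}
c\sum_{i>j}a_i\le b_j\le C\sum_{i\le j}\theta^{j-i}a_i,\qquad0\le j\le l.
\end{equation}
Let $S=\sum_i(1+\delta)^ia_i$, with $\delta>0$ small. Multiplying \eqref{ab} by $(1+\delta)^j$ and summing gives $(S-1)/\delta\le CS$. Thus $S\le2$ for a suitable constant $\delta$, and \eqref{ab} gives $b_j\le Ce^{-cj}$.

For marked $v$, let $S_j(v,x)=\kappa(v,x)1\{x=v_j\}$. The columns of $S_j$ have disjoint supports. By the bound on $b_j$ and \eqref{flux},
\[
\sum_vS_j(v,x)^2\le Ce^{-cj}\sum_{v:\,v_j=x}\kappa(x,v)\Psi_v/\Psi_x\le Ce^{-cj}.
\]
Finally, $T_{j+1}\le CS_jT_1$ entrywise, which proves \eqref{carleson}.
\end{proof}

\section{Partial resampling}\label{se:resample}

For $s\in[0,1]$, construct three label fields $\omega^0,\omega^1,\omega^2$, independently over the vertices. At each vertex, the three labels are independent with probability $s$, and equal otherwise. Let $X^i(t)$ be the corresponding solutions on $\T$.

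A \emph{triple over} $\mu\in\Omega_a$ is a weak limit $(X^0,X^1,X^2)$ of these configurations, along parameters $s_k$ and times $t_k$ with $\mu^a_{t_k}\to\mu$. It is invariant and exchangeable, and its marginals equal $\mu$. We establish two properties of triples.

\subsection{Transfer of operator inequalities}
Consider an invariant law of $(Z,X^1,X^2)$ that is symmetric in $X^1$ and $X^2$. A \emph{field} is a bounded equivariant function of these variables, indexed by vertices or directed edges, with values in a separable Hilbert space. It is \emph{odd} if exchanging $X^1$ and $X^2$ reverses its sign.

We call the law \emph{tempered over $Z$} if
\begin{equation}\label{tempered}
\E\langle f_e,(Af)_e\rangle\ge0
\end{equation}
for every odd field $f$ and every bounded finite-range kernel $A$ that is an equivariant function of $Z$ and is a.s.\ positive semidefinite on $\ell^2$.

This has the following consequence. Let $A$ be an equivariant kernel depending on $Z$, possibly of infinite range. Suppose the norms of its entries form an operator of norm at most $M$ on $\ell^2$. If $f$ is odd and $Af$ converges absolutely, then
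\begin{equation}\label{tempnorm}
\E|(Af)_e|^2\le M^2\,\E|f_e|^2 .
\end{equation}
To see this, truncate the range, apply \eqref{tempered} to $M^2-A^*A$, and use Fatou's lemma.

\begin{lemma}\label{le:temp}
Every triple is tempered over $X^0$. Suppose also that $Q_\mu\ge0$. Then the triple can be coupled with a pointer field $p$, satisfying \eqref{carleson} for the boundary law of $X^0$, so that it is tempered over $(X^0,p)$.
\end{lemma}

\begin{proof}
Before taking limits, condition on $\omega^0$. The pairs $(\omega^1_v,\omega^2_v)$ are then independent over $v$, and an odd field has conditional mean zero. Its Hoeffding decomposition $f=\sum_Sf^S$ therefore involves only nonempty finite sets $S\subset\T$. Orthogonality and mass transport show that the left side of \eqref{tempered} is a positive multiple of
\[
\sum_{S\ni o}|S|^{-1}\,\E\langle f^S,Af^S\rangle_{\ell^2}\ge0 .
\]
The same identity with $A=\mathrm{Id}$ shows that $f^S\in\ell^2$.

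We now show that temperedness survives weak limits. By projection, we may assume that the Hilbert space has finite dimension. Under the limit law, approximate $f$ and $A$ in probability by continuous local versions $f'$ and $A'$, with the same bounds, range and symmetries. Let $\nu_e$ be the negative part of the least eigenvalue of the compression of $A'$ to the ball of radius $2L+2$ around $e$.

Cut the tree at the levels in a uniformly random residue class modulo $L$. The pieces have diameter at most $2L$. Two indices within the range of $A'$ are separated with probability $O(1/L)$. Averaging over the cut shows that $A'+\operatorname{diag}(\nu)+C_A/L$ is always positive semidefinite.

This kernel is continuous and local, so \eqref{tempered} holds for it and $f'$ under the limit law. As $A'\to A$, we have $\nu_e\to0$ in probability. Letting $L\to\infty$ afterwards gives \eqref{tempered} for $A$ and $f$.

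This proves the first claim. For the second, apply the same closure property to the limit in Proposition \ref{pr:hardy}.
\end{proof}

\subsection{Sparse discrepancies}

\begin{lemma}\label{le:leaves}
Let $(\Delta_e)$ be an equivariant function of a triple. Suppose that $0\le\Delta_e\le C$ and $\Delta_e\le\theta\sum_{e'}\Delta_{e'}$, where the sum is over the inputs of $e$. Let $z_v\ge y_v$ be the two largest of the values $\Delta_{u\to v}$, $u\sim v$.
\begin{enumerate}
\item[(a)] For $\eta>0$, $\PP(z_o\ge\eta)\le C_\eta\PP(y_o\ge c\eta)$.
\item[(b)] Fix $\eta_0>0$. Let $\eta$ be small enough, let $R$ be large enough in terms of $\eta$, and let $\eps>0$. Suppose $\E\Delta_e$ is small enough in terms of these parameters. Then there is a random set $\mathcal E$ of directed edges, jointly invariant with $\Delta$, such that
\begin{equation}\label{manyleaves}
\PP(e\in\mathcal E)\ge\eta^{-1-c}\,\PP(y_o\ge\eta_0)-\eps\,\PP(z_o\ge\eta).
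\end{equation}
Each $e\in\mathcal E$ has $\Delta_e\ge\eta$, while $\Delta<\eta$ on the edges $1,\dots,R$ steps behind $e$. The sets of edges at most $R$ steps behind distinct elements of $\mathcal E$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Following the largest input backwards gives a path $(v_j)$ from $o$ along which $z_o\le C\sum_j\theta^jy_{v_j}$. Truncate the sum and use a union bound.

(b) Let $S$ be the set of vertices within distance $R+2$ of $\{z\ge\eta\}$. By (G1), a factor of i.i.d.\ is a local limit of labelings of the graphs $G_n$. By approximation and a diagonal argument, so is the triple together with $S$.

If $\E\Delta_e$ is small, then (G3) applies to the corresponding subsets of $G_n$. Orient the resulting forests toward roots and pass to a subsequential limit. We obtain an invariant set of \emph{upward} edges, with at most one leaving each vertex. Apart from an exceptional set, every edge inside $S$ is upward in exactly one direction.

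Call an edge \emph{clean} if no exceptional edge lies within distance $R+2$. For any prescribed $\eps'>0$, we can ensure that $\PP(e\text{ is not clean})\le\eps'\PP(z_o\ge\eta)$. If $e$ is clean and upward and $\Delta_e\ge\eta$, then all edges at most $R$ steps behind $e$ are upward.

Let $\mathcal F$ be the set of upward edges that can be reached, in at most $R$ upward steps, from an upward edge with $\Delta\ge\eta$. Let $b(e)$ be the number of inputs of $e$ that lie in $\mathcal F$. Define $\mathcal E$ as the set of clean $e\in\mathcal F$ with $b(e)=0$. The stated bounds on $\Delta$ then hold. So does disjointness, because upward paths do not branch.

Put $\ell=\PP(e\in\mathcal F,\,b(e)=0)$. An upward edge is an input of at most one upward edge. Mass transport thus gives $\E[b(e)-1;e\in\mathcal F]\le0$, that is,
\[
\E[(b(e)-1)^+;e\in\mathcal F]\le\ell .
\]
Let $\mathcal G$ be the set of clean upward edges with $\Delta\ge\eta_0$, and put $g=\PP(e\in\mathcal G)$. Let $n_j(e)$ count the edges $j$ steps behind $e$ that are joined to $e$ within $\mathcal F$. For $e\in\mathcal G$, iterating the hypothesis inside $\mathcal F$ gives
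\[
\eta_0\le d\eta\sum_{j<R}\theta^jn_j(e)+C\theta^Rn_R(e).
\]
Now $n_j\le d^j$. Moreover, $n_j-1$ is at most the sum of $(b-1)^+$ over the first $j$ generations. Hence $\E[n_j(e);e\in\mathcal G]\le\min(d^jg,\,g+j\ell)$. For any integer $j_0$ and all large $R$, we deduce that
\[
\eta_0g\le C\eta d^{j_0}g+C\eta\theta^{j_0/2}\ell .
\]
Choose the largest $j_0$ with $C\eta d^{j_0}\le\eta_0/2$. For small $\eta$ this gives $\ell\ge d\eta^{-1-c}g$.

Finally, suppose $y_v\ge\eta_0$ and the edges at $v$ are clean. Then one of the two largest incoming edges is upward, and so lies in $\mathcal G$. Taking $\eps'$ small gives \eqref{manyleaves}.
\end{proof}

\section{Convergence to a pure phase}\label{se:pure}

\subsection{Linearization}\label{se:lin}
Let $m^0,m^1,m^2$ be boundary laws, and put $\Delta_e=\max_{i,j}\Delta_e(m^i,m^j)$. Define $z_v$ and $y_v$ as in Lemma \ref{le:leaves}. The operators $K$, the kernel $\kappa$ and the marginals $\alpha_v$ are those of $m^0$. We write $|\cdot|$ for the supremum norm on $I$.

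For $e=(u\to v)$ and $i=1,2$, normalize the ratio $m^i_e/m^0_e=1+h^i_e$ so that $\alpha_v[h^i_e]=0$. Put $D_e=h^1_e-h^2_e$. Then $|h^i_e|\asymp\Delta_e(m^0,m^i)$ and $|D_e|\asymp\Delta_e(m^1,m^2)$. Equation \eqref{bp} becomes
\[
1+h^i_{v\to w}=K_{v\to w}\Big[\prod_{u\ne w}(1+h^i_{u\to v})\Big]\Big/\alpha_v\Big[\prod_{u\ne w}(1+h^i_{u\to v})\Big].
\]
This relation is exactly linear when only one input is nonzero. Therefore
\begin{equation}\label{lin}
D_{v\to w}=K_{v\to w}\sum_{u\ne w}D_{u\to v}+N_{v\to w},\qquad N_{v\to w}=K_{v\to w}\tilde N_{v\to w},
\end{equation}
where $\tilde N_{v\to w}$ is centered and
\begin{equation}\label{nonlin}
|\tilde N_{v\to w}|\le C\sum_{u,u'\ne w,\ u\ne u'}\Delta_{u\to v}\Delta_{u'\to v}\le Cz_vy_v .
\end{equation}
The same statements hold with $h^i$ in place of $D$. It is essential that $u$ and $u'$ are distinct in \eqref{nonlin}.

\subsection{Stable limit points are extremal}

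\begin{proposition}\label{pr:pure}
If $\mu\in\Omega_a$ and $Q_\mu\ge0$, then $\mu$ is an extremal stable phase.
\end{proposition}

\begin{proof}
It suffices to show that the boundary law of $\mu$ is deterministic. Then $\mu$ is an extremal phase, and Proposition \ref{pr:sum} gives $(d-1)r\le1$. Suppose that it is not deterministic.

\smallskip\noindent\textbf{Step 1.} We construct nearby states. Fix a small $\delta>0$. Choose $R$ so that the approximation \eqref{finmess} satisfies $\E\Delta_e(m,m^R)\le\delta/10$. Let $\mu^a_{t_k}\to\mu$, and consider
\[
\E\Delta_e\big(m^R(X^0(t_k)),m^R(X^1(t_k))\big).
\]
This is continuous in $s$ and vanishes at $s=0$. At $s=1$ it exceeds $\delta$ for large $k$, since the copies are then independent. Choose $s_k$ so that it equals $\delta/2$, and pass to a limit.

We obtain triples whose boundary laws $m^0,m^1,m^2$ have $\E\Delta_e$ positive and arbitrarily small. Add a pointer field $p$ as in Lemma \ref{le:temp}. The fields $D$ and $N$ are odd. Put $Y^2=\E y_o^2$, which is positive by Lemma \ref{le:leaves}(a).

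\smallskip\noindent\textbf{Step 2.} Call $u\to v$ \emph{minor} if $u\ne p(v)$. Let $\hat y_v$ be the sum of $\Delta$ over the minor edges into $v$. We claim that
\begin{equation}\label{twosided}
Y^2\le C\,\E\sum_{u\ne p(o)}|D_{u\to o}|^2,\qquad\E\hat y_o^2\le CY^2 .
\end{equation}
On an edge with $\Delta_e\ge y_o$, at least two of the three pairs of messages are at distance at least $y_o/2$. Hence a single pair is that far apart on two edges into $o$. By exchangeability, this pair is $(1,2)$ with conditional probability at least $1/3$ given $\Delta$. One of the two edges is minor, so the first inequality follows.

For the second, let $q(v)$ be a neighbor with $\Delta_{q(v)\to v}=z_v$, with ties broken at random. By the analogue of \eqref{lin},
\[
h^i_{v\to w}=K_{v\to w}\big(h^i_{q(v)\to v}1\{q(v)\ne w\}+O(y_v)\big).
\]
Iterating and using Lemma \ref{le:kernel} gives $z_v\le C\sum_x\kappa(v,x)y_x$, where $x$ runs over the orbit of $v$ under $q$.

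Join each $v$ to $q(v)$, and delete each of these edges independently with a small probability. Every orbit then ends at a vertex or in a $2$-cycle. By mass transport, all components are finite. On each component, $q$ is the parent map for a suitable root; for a $2$-cycle, we use both of its endpoints as roots in turn. A vertex with $q(v)\ne p(v)$ is then marked or is the root.

Apply the bound $\|T\|\le C$ on each component, use mass transport, and let the deletion probability tend to zero. This gives $\E[z_o^2;q(o)\ne p(o)]\le CY^2$, which proves \eqref{twosided}.

\smallskip\noindent\textbf{Step 3.} We show that, for a constant $\eta_0>0$,
\begin{equation}\label{top}
Y^2\le C\rho,\qquad\text{where }\rho=\PP(y_o\ge\eta_0).
\end{equation}
For centered functions $f_v\in L^2(\alpha_v)$, the Bethe Hessian is
\[
\mathcal B(f)=\sum_{\{u,v\}}\big\langle(f_u,f_v),\Gamma_{uv}^{-1}(f_u,f_v)\big\rangle-(d-1)\sum_v\|f_v\|^2,\qquad\Gamma_{uv}=\begin{pmatrix}1&K_{v\to u}\\K_{u\to v}&1\end{pmatrix}.
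\]
Let $f$ have finite support, and choose a root outside the support. Write $v^-$ for the parent of $v$, and put $g_v=f_v-K_{v^-\to v}f_{v^-}$. Taking Schur complements gives $\mathcal B(f)\ge\sum_v\|g_v\|^2$. Also $f_v=\sum_xK_{x\to v}g_x$, where the sum is over $v$ and its ancestors.

Consider a minor edge $u\to v$. If $u$ is a child of $v$, then $f_u-K_{v\to u}f_v=g_u$. If $u=v^-$, then $v$ is marked, and $\|f_u\|+\|f_v\|\le C\sum_xT(v,x)\|g_x\|$. Hence \eqref{carleson} yields the Hardy inequality
\begin{equation}\label{hardy}
\sum_{u\to v\text{ minor}}\|f_u-K_{v\to u}f_v\|^2\le C\mathcal B(f).
\end{equation}
By \eqref{tempered}, the same inequality holds in expectation per vertex for the odd field $f_v=\sum_uD_{u\to v}$.

For this field, put $A_{uv}=f_u-D_{v\to u}$, the sum of the inputs of $u\to v$. On an edge $\{u,v\}$, write $\mathbf f=(f_u,f_v)$, $\mathbf A=(A_{uv},A_{vu})$ and $\mathbf N=(N_{v\to u},N_{u\to v})$. Then \eqref{lin} reads $\mathbf f=\Gamma\mathbf A+\mathbf N$, so
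\[
\langle\mathbf f,\Gamma^{-1}\mathbf f\rangle=\langle\mathbf A,\mathbf f\rangle+\langle\mathbf A,\mathbf N\rangle+\langle\mathbf N,\Gamma^{-1}\mathbf N\rangle .
\]
Since $\sum_uA_{vu}=(d-1)f_v$, the first terms cancel the vertex terms of $\mathcal B$. For the second terms, \eqref{nonlin} gives
\[
|\langle A_{wv},N_{v\to w}\rangle|=|\langle D_{w\to v}-N_{w\to v},\tilde N_{v\to w}\rangle|\le C(z_vy_v^2+z_wy_w^2),
\]
because three distinct edges into $v$ occur in the product of $D_{w\to v}$ and $\tilde N_{v\to w}$. The third terms obey the same bound. So the expectation of $\mathcal B(f)$ per vertex is at most $C\E[z_oy_o^2]$.

On the other hand, $f_u-K_{v\to u}f_v=(1-K_{v\to u}K_{u\to v})A_{uv}+O(|\mathbf N|)$, and $|D_{u\to v}|\le C\|A_{uv}\|+|N_{u\to v}|$. Combining these with \eqref{twosided} and \eqref{hardy}, we get
\[
Y^2\le C\E[z_oy_o^2]\le C\eta_1Y^2+C\PP(z_o\ge\eta_1)
\]
for any $\eta_1>0$. Take $\eta_1$ small and apply Lemma \ref{le:leaves}(a) to obtain \eqref{top}.

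\smallskip\noindent\textbf{Step 4.} We expand $D_e$ for a minor edge $e=(v_1\to v_0)$. Consider self-avoiding paths $\gamma=(v_0,v_1,\dots,v_k)$. Write $e(\gamma)=(v_k\to v_{k-1})$ and $K_\gamma=K_{v_{k-1}\to v_0}$. Say that $v_i$ \emph{looks out} if $p(v_i)=v_{i+1}$, and \emph{looks back} if $p(v_i)=v_{i-1}$. Thus $v_0$ does not look out.

Fix integers $M<L$. A path of length $L$ is \emph{heavy} if fewer than $M$ of $v_0,\dots,v_{L-1}$ fail to look out. Iterate \eqref{lin} backwards from $e$, with the following stopping rule. Stop on a heavy path. Otherwise, stop at the $M$th vertex after $v_L$ that fails to look back, and call the path \emph{light}. Let $\mathcal P$ be the set of paths passed before stopping. Then
\begin{equation}\label{expand}
D_e=\sum_{\gamma\text{ heavy}}K_\gamma D_{e(\gamma)}+\sum_{\gamma\text{ light}}K_\gamma D_{e(\gamma)}+\sum_{\gamma\in\mathcal P}K_\gamma N_{e(\gamma)} .
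\end{equation}
Read from its far end, each of these paths follows $p$ at all but $2L$ steps. Therefore
\begin{equation}\label{count}
\text{at most }C_Lk^{2L}\text{ of them, over all $e$, have length $k$ and a given far end.}
\end{equation}
By mass transport and Lemma \ref{le:kernel}, the expansion converges absolutely in $L^1$.

There are at most $(dL)^M$ heavy paths from $e$. So the first sum in \eqref{expand} is bounded by $C(dL)^M\theta^L$.

We claim that the second sum has root mean square at most $Ce^{-cM}Y$. For $w\ne p(v)$, put
\[
\hat D_{v\to w}=D_{v\to w}-K_{v\to w}D_{p(v)\to v}\,1\{p(v)\ne\emptyset,\ p(p(v))\ne v\},
\]
and set $\hat D=0$ on the other edges. This field is odd. Its size is at most $C\hat y_v$, plus $C\hat y_{p(v)}$ when $p(p(v))=v$. Hence $\E|\hat D_e|^2\le CY^2$.

Prolong each light path along the pointers. This rewrites the second sum as $\sum_\gamma K_\gamma\hat D_{e(\gamma)}$, over a family of paths determined by $p$. In each of them, $v_k$ does not look back. At least $M$ of $v_0,\dots,v_{L-1}$ fail to look out, and at least $M$ of $v_{L+1},\dots,v_k$ fail to look back.

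Choose any root, and let $v_i$ be the vertex of $\gamma$ nearest to it. Each endpoint of $\gamma$ is either marked or equal to $v_i$. If $i\ge L$, then at least $M$ of $v_0,\dots,v_{i-1}$ are marked. If $i\le L$, then at least $M$ of $v_{i+1},\dots,v_k$ are marked. On this family, the kernel $\kappa(v_0,v_k)$ is therefore dominated by
\[
C\sum_{j\ge M}(T_jT^*+TT_j^*),
\]
whose norm is at most $Ce^{-cM}$. The claim follows from \eqref{tempnorm}, if we regard $K_\gamma$ as a map from $L^2(\lambda)$ to the Sobolev space $H^1(I)\subset C(I)$ and use Lemma \ref{le:kernel}(b).

The same argument applies to any family of paths of length at least two, determined by $p$, in which $v_k$ does not look back. The kernel is then dominated by $CTT^*$, so \eqref{tempnorm} holds with a constant $C$.

\smallskip\noindent\textbf{Step 5.} We reach a contradiction. Take $\mathcal E$ from Lemma \ref{le:leaves}(b), with parameters $\eta,R,\eps$, conditionally independent of everything else given $\Delta$.

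Let $e\in\mathcal E$. With conditional probability at least $1/3$, we have $\Delta_e(m^1,m^2)\ge\eta$. All inputs of $e$ have $\Delta<\eta$, and at most one is not minor. On this event, Lemma \ref{le:kernel}(c) forces a minor input with $|D|\ge c\eta$. Let $\mathcal E'$ be the set of these inputs, and put $\rho'=\PP(e\in\mathcal E')$. By \eqref{twosided},
\begin{equation}\label{rho'}
c\,\PP(e\in\mathcal E)\le\rho'\le CY^2/\eta^2 .
\end{equation}

We bound the expectation, on $\{e\in\mathcal E'\}$, of the norm of the last sum in \eqref{expand}. Put $\eps_R=C_L\sum_{k\ge R}k^{2L}\theta^k$. There are four classes of paths.
\begin{enumerate}
\item[(i)] \emph{$k<R$, and $v_k$ looks back.} Then $|N_{e(\gamma)}|\le C\hat y_{v_k}^2$. By disjointness and mass transport, the contribution is at most $CY^2$.
\item[(ii)] \emph{$k<R$, and $v_k$ does not look back.} Then $|N_{e(\gamma)}|\le C\eta\hat y_{v_k}$. Rooting at $v_0$, the bound $\|T\|\le C$ gives $\sum\kappa(v_0,v_k)^2\le C$. By Cauchy--Schwarz and disjointness, the contribution is at most $C\eta\sqrt{\rho'}\,Y$.
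\item[(iii)] \emph{$k\ge R$, and $v_k$ looks back.} By \eqref{count}, the contribution is at most $C\eps_RY^2$.
\item[(iv)] \emph{$k\ge R$, and $v_k$ does not look back.} The field $N_{v\to w}1\{z_v<\eta\}$ is odd, and its root mean square is at most $C\eta Y$. By the last paragraph of Step 4, it contributes at most $C\eta\sqrt{\rho'}\,Y$. By \eqref{count} and Lemma \ref{le:leaves}(a), the rest contributes at most $C\eps_R\PP(z_o\ge\eta)\le C_\eta\eps_RY^2$.
\end{enumerate}
Altogether,
\[
c\eta\rho'\le C(dL)^M\theta^L\rho'+C(e^{-cM}+\eta)\sqrt{\rho'}\,Y+(C+C_\eta\eps_R)Y^2 .
\]
Given $\eta$, choose $M$, then $L$, and then $R$ large. By \eqref{rho'} and \eqref{top}, we obtain $\eta\rho'\le CY^2\le C\rho$, with $C$ independent of $\eta$.

Next, $\PP(z_o\ge\eta)\le C_\eta Y^2\le C_\eta\rho$. Choose $\eps$ small, and finally take $\delta$ small in Step 1. Then \eqref{manyleaves} and \eqref{rho'} give $\eta\rho'\ge c\eta^{-c}\rho$. Since $\rho>0$, this is a contradiction for small $\eta$.
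\end{proof}

\subsection{Isolation of the limit}

\begin{proposition}\label{pr:isolated}
An extremal stable phase $\mu_*\in\Omega_a$ is an isolated point of $\Omega_a$.
\end{proposition}

\begin{proof}
Let $m^0$ be the boundary law of $\mu_*$. As $\mu\to\mu_*$ in $\Omega_a$, the boundary law of $\mu$ tends to $m^0$ in probability. Indeed, for large $R$ the right side of \eqref{finmess} is close in $L^1(\mu_*)$ to its deterministic limit. By continuity, it is then close in $L^1(\mu)$. So is its conditional expectation given the tail.

Let $m^1,m^2$ be independent copies of the boundary law of $\mu$, taken from the triple with $s=1$. Use the notation of Section \ref{se:lin}, with the deterministic $m^0$. We show that $D=0$ when $\mu$ is close to $\mu_*$. Then $\mu$ is a phase, and Proposition \ref{pr:phases} gives $\mu=\mu_*$.

The kernel $1\{|u-v|=k\}$ has norm at most $C(k+1)(d-1)^{k/2}$ on $\ell^2(\T)$, and $r\le1/(d-1)$. Iterating \eqref{lin} a fixed large number of times and applying \eqref{tempnorm} therefore gives $\E|D_e|^2\le C\E|N_e|^2$. The mean value theorem gives $|N_{v\to w}|\le Cz_v\sum_u|D_{u\to v}|$. As at the end of Step 3 above, we deduce that
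\[
\E|D_e|^2\le C\rho,\qquad\rho=\PP(y_o\ge\eta_0).
\]
Fix $\eta'>0$. When $\mu$ is close to $\mu_*$, each $m^i_e$ lies within $\eta'/4$ of $m^0_e$ with probability at least $1/2$. Independence then gives
\begin{equation}\label{tail}
\E[\Delta_e^2;\Delta_e\ge\eta']\le C\E|D_e|^2\le C\rho .
\end{equation}
In particular, Lemma \ref{le:leaves}(b) provides $\mathcal E$ with $\PP(e\in\mathcal E)\ge\rho$.

Let $e\in\mathcal E$, and let $e'$ be at most $R-k$ steps behind $e$. Summing over the edges $e''$ that are $k$ steps behind $e'$, we have
\[
|h^i_{e'}|\le\big(C(d-1)^{-k}+C_k\eta\big)\sum_{e''}|h^i_{e''}| .
\]
Take $k$ large and then $\eta$ small. By Cauchy--Schwarz, $|h^i_{e'}|^2\le\frac12\sum_{e''}|h^i_{e''}|^2$.

Let $R=jk$. The sum of $\Delta^2$ over the edges $R$ steps behind $e$ is then at least $c2^j\eta^2$. The terms with $\Delta<\eta'=\eta d^{-R}$ contribute at most $\eta^2$. Disjointness and \eqref{tail} give $(c2^j-1)\eta^2\rho\le C\rho$. For large $j$ this forces $\rho=0$, and hence $D=0$.
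\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{pr:response}, \ref{pr:pure} and \ref{pr:isolated}, for almost every $a$ the set $\Omega_a$ has an isolated point which is an extremal stable phase. Since $\Omega_a$ is connected, $\mu^a_t$ converges to this point.

On this set of full measure, the limit is nondecreasing in $a$ and takes finitely many values. Let $\mathcal S$ be the finite set of its jump locations. Any $a\notin\mathcal S$ lies between two points with the same limit. By monotonicity, $\mu^a_t$ converges to that limit as well.
\end{proof}

\section{Exponentially long times}\label{se:long}

Now let $G_n$ be uniformly random, and suppose that $\mu=\mu^a_\infty$ is strictly stable. Let $\alpha$ be the law of $\sigma_o$, and let $k(s,t)\,\alpha(ds)\alpha(dt)$ be the edge marginal. Let $i_*$ be the mean of $\log k$ under the latter. In this section, $K$ is the operator with kernel $k-1$ on $L^2(\alpha)$, which has norm $r$.

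We identify $x_v$ with $\sigma_v$ and write $L^n$ for the empirical measure of a configuration. The measure
\[
\Pi_n(d\sigma)=\prod_{\{u,v\}\in G_n}k(\sigma_u,\sigma_v)\prod_v\alpha(d\sigma_v)
\]
is a multiple of $\pi_n$, so it is invariant for the dynamics. We first show that $\Pi_n$ has a barrier around $\alpha$. We then show that the system has too little free energy to cross it.

\begin{lemma}\label{le:barrier}
For every small $\eps>0$ there is $b>0$ such that, with probability tending to one,
\[
\Pi_n(\mathsf w(L^n,\alpha)\le\eps)\le e^{o(n)},\qquad\Pi_n(\eps/2\le\mathsf w(L^n,\alpha)\le\eps)\le e^{-bn}.
\]
\end{lemma}

\begin{proof}
Fix a configuration with empirical measure $\nu$, and let $h\in C(I)$. Put $k_h(s,t)=k(s,t)e^{-h(s)-h(t)}$, so that $\prod k=e^{dn\nu[h]}\prod k_h$.

Discretize $I$. In the configuration model, the spins on the paired half-edges are then an i.i.d.\ sample from $\nu$, conditioned on its type. This conditioning, and conditioning the graph to be simple, cost a polynomial factor. Hence $\E\prod k_h\le e^{o(n)}(\nu^2[k_h])^{dn/2}$.

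By Sanov's theorem and compactness, $\E\Pi_n(L^n\in\cdot)$ satisfies a large deviation upper bound with the lower semicontinuous rate
\[
\mathcal R(\nu)=\KL(\nu|\alpha)+\sup_h\Big\{-d\nu[h]-\frac d2\log\nu^2[k_h]\Big\}.
\]
We have $\mathcal R(\alpha)\ge0$. By Markov's inequality, it suffices to show that $\mathcal R>0$ on a punctured weak neighborhood of $\alpha$.

Write $\nu=(1+f)\alpha$ and $\vartheta=\|f\|_{L^1(\alpha)}$. The operator $A=K(1+K)^{-1}$ has a bounded kernel, and $A\le r/(1+r)<1/d$. Choosing $h=Af$ and expanding to second order gives
\[
\mathcal R(\nu)\ge\KL(\nu|\alpha)-\frac d2\langle f,Af\rangle-C\vartheta^3 .
\]
Let $f_1=f1\{|f|\le\delta\}$ and $f_2=f-f_1$. Then
\[
\KL(\nu|\alpha)\ge(\tfrac12-\delta)\|f_1\|_2^2+c\delta\|f_2\|_1,\qquad\langle f,Af\rangle\le\frac r{1+r}\|f_1\|_2^2+C\vartheta\|f_2\|_1 .
\]
For small $\delta$, these bounds give $\mathcal R(\nu)>0$ whenever $0<\vartheta\le\vartheta_0$, for some $\vartheta_0>0$.

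If $\vartheta>\vartheta_0$, take $h=0$. Pinsker's inequality gives $\KL(\nu|\alpha)\ge\vartheta_0^2/2$, whereas $\nu^2[k]\to1$ as $\nu\to\alpha$ weakly. So $\mathcal R(\nu)>0$ in this case too.
\end{proof}

\begin{lemma}\label{le:energy}
Let $P^n_t$ be the law of $X(t)$ given $G_n$, and put $\mathcal F_n(t)=n^{-1}P^n_t[\log(dP^n_t/d\Pi_n)]$. Along any sequence of $d$-regular graphs converging locally to $\T$,
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\mathcal F_n(t)\le0 .
\]
\end{lemma}

\begin{proof}
The function $\mathcal F_n$ is nonincreasing. It equals $n^{-1}\KL(P^n_t|\alpha^n)$ minus an edge term, which tends to $di_*/2$ as $n\to\infty$ and then $t\to\infty$. It therefore suffices to bound the average of $n^{-1}\KL(P^n_t|\alpha^n)$ over $[t_0,2t_0]$ by $di_*/2$, in the limit $n\to\infty$ followed by $t_0\to\infty$.

Let $A$ be a Bernoulli$(s)$ subset of $B_R(o)\setminus\{o\}$. Let $i_R(s)$ be the mutual information between $\sigma_o$ and $\sigma_A$ under $\mu$, averaged over $A$. Define $i_R^+(s)$ in the same way, with the spins outside $B_R(o)$ added to $\sigma_A$.

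Expand $\KL(P^n_t|\alpha^n)$ by the chain rule, ordering the vertices by independent uniform labels. By convexity, conditioning the term of $v$ also on the spins outside $B_R(v)$ can only increase it. Now replace the conditional density inside the logarithm by that of $\pi_n$. By the logarithmic Sobolev inequality on the ball, the total error is at most $C_Rn\mathcal I_n(t)$. What remains is the expectation of a bounded continuous local function. By Lemma \ref{le:gibbs} and Theorem \ref{th:main}, the limit in question is at most $\int_0^1i^+_R(s)\,ds$.

We next show that $i_R^+-i_R\to0$ uniformly as $R\to\infty$. Let $\phi$ be increasing and Lipschitz, and let $\partial$ be the outer boundary of the ball. The function $\Phi=\mu[\phi(\sigma_o)\,|\,\sigma_A,\sigma_\partial]$ is $C_\phi$-Lipschitz in each boundary spin. Applying FKG twice,
\[
\E\,\mathrm{Var}(\Phi\,|\,\sigma_A)=\E\,\Cov(\phi(\sigma_o),\Phi\,|\,\sigma_A)\le C_\phi\sum_{z\in\partial}\E\,\Cov(\phi(\sigma_o),\sigma_z\,|\,\sigma_A)\le C_\phi\sum_{z\in\partial}\kappa(o,z).
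\]
This tends to zero by strict stability. The conditional densities of $\sigma_o$ lie in a compact set of positive continuous functions, so the assertion follows.

It remains to prove that $\int_0^1i_R\le di_*/2$. For a finite subtree $\Lambda$, let $g_\Lambda(s)$ be the mean relative entropy, with respect to the product measure, of the marginal of $\mu$ on a Bernoulli$(s)$ subset of $\Lambda$. Then $g_\Lambda(0)=0$ and $g_\Lambda(1)=(|\Lambda|-1)i_*$. The derivative $g_\Lambda'(s)$ is the sum over $w\in\Lambda$ of the mutual information between $\sigma_w$ and the other selected spins.

Let $u\sim o$. Take $\Lambda=B_R(o)$ and $\Lambda'=B_{R-1}(o)\cup B_{R-1}(u)\subset\Lambda$. Each of the two halves of $\Lambda'$ is a copy of one of the $d$ branches of $\Lambda$. Hence $g=g_\Lambda-\frac d2g_{\Lambda'}$ satisfies $g'\ge i_R$ and $g(1)=di_*/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long}]
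Take $\eps$ and $b$ from Lemma \ref{le:barrier}, and let $\eps'>0$. Choose $t_0$ so that $\mathsf w(\mathrm{Law}(X_o(t)),\alpha)<\eps/4$ for $t\ge t_0$, and so that $\mathcal F_n(t_0)\le\eps'$ with high probability. The interval $[0,t_0]$ is covered by \cite[Theorem 3.7]{LRW1}. In particular, $\mathsf w(L^n_{t_0},\alpha)<\eps/2$ with high probability.

Condition on a typical graph, and let $\ell=\log(dP^n_{t_0}/d\Pi_n)$. For any event $E$, we have $P^n_{t_0}(\ell\le-s,\,E)\le e^{-s}\Pi_n(E)$. Apply this to the event $\{\mathsf w(L^n,\alpha)\le\eps\}$. Apply it also to the complement, which has probability $o(1)$ and $\Pi_n$-mass at most $e^{Cn}$. This gives $P^n_{t_0}[\ell^-]=o(n)$. By Markov's inequality,
\[
P^n_{t_0}(\ell>bn/4)\le4\eps'/b+o(1).
\]
Restricted to $\{\ell\le bn/4\}$, the law at every later time is at most $e^{bn/4}\Pi_n$.

Take a time grid of fixed mesh $\delta$ in $[t_0,t_0+e^{bn/2}]$. By Lemma \ref{le:barrier}, the restricted probability that $\mathsf w(L^n_t,\alpha)\in[\eps/2,\eps]$ at some grid time is $O(e^{-bn/4})$.

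The processes $\tanh X_v$ have bounded drifts, bounded diffusion coefficients and independent noises. Apply the exponential martingale inequality, with a union bound over the $2^n$ sign vectors. For small $\delta$, it shows that $L^n_t$ moves by $\eps/2$ within one grid interval with probability at most $e^{-bn}$.

Therefore, outside an event of probability $4\eps'/b+o(1)$, the measure $L^n_t$ stays within $\eps$ of $\alpha$ on the whole interval. It then stays within $2\eps$ of $\mathrm{Law}(X_o(t))$. Since $b$ does not depend on $\eps'$, the theorem follows.
\end{proof}

\appendix

\section{Homogeneous boundary laws}\label{ap}

Phases correspond to the fixed points, in $C^1(I)$ modulo constants, of the map
\[
\Phi(h)=\log\int e^{J(s,\cdot)+(d-1)h(s)}\lambda(ds).
\]
This map is analytic, and its fixed points form a compact set. Its derivative at a fixed point is the compact operator $(d-1)K$. By the proof of Lemma \ref{le:kernel}, this operator sends nonconstant increasing functions into the interior of the cone of increasing functions. By the Krein--Rutman theorem, $(d-1)r$ is a simple eigenvalue. It is the only eigenvalue with an eigenvector in the cone, and it has a positive left eigenvector.

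\begin{proof}[Proof of Proposition \ref{pr:phases}]
The argument is a familiar one for analytic monotone maps; compare \cite{JY}. Strictly stable fixed points are isolated by the inverse function theorem.

Call a fixed point \emph{marginal} if $(d-1)r=1$. Near such a point, the Lyapunov--Schmidt reduction identifies the fixed points with the zeros of an analytic function on an arc. The tangent of this arc lies in the interior of the cone. If the point is not isolated, then the whole arc consists of fixed points. These are all marginal, since the tangent is an eigenvector in the cone with eigenvalue $1$.

The non-isolated marginal fixed points form a compact set. If it were nonempty, $h(1)-h(-1)$ would attain a maximum on it. But this quantity is strictly monotone along the arc through the maximizer. Thus all stable fixed points are isolated. They form a compact set, so there are finitely many.

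With the field $b$, we have $\partial_b\Phi=K\id$, which lies in the interior of the cone. At a marginal point it is therefore not in the range of $1-(d-1)K$. The nearby solutions $(h,b)$ thus form an analytic curve, along which $b$ is stationary at each marginal point. An analytic function on a compact arc has finitely many critical values. By compactness, a bounded interval contains finitely many $b$ for which there is a marginal fixed point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:well}]
As $\Lambda\to\infty$, the measure $\lambda$ tends to the uniform measure on $\{\pm\tanh x_0\}$. The map $\Phi$ and its derivative converge uniformly on bounded sets.

In the limit, the fixed point equation is that of the Ising model below its critical temperature, and $K$ has rank one on centered functions. There are exactly three solutions. Two have $(d-1)r<1$, and the symmetric one has $(d-1)r>1$. By compactness and the implicit function theorem, the same is true for large $\Lambda$. The two stable phases $\mu^\pm$ are reflections of one another, and we label them so that $\mu^+$ has positive magnetization.

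Let $a>0$, with $\pm a\notin\mathcal S$. Then $\mu^a_\infty$ dominates its reflection $\mu^{-a}_\infty$, and so equals $\mu^+$. Monotonicity extends the conclusion to every $a>0$, and symmetry gives it for $a<0$.
\end{proof}

\end{document}
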